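\documentclass[11pt,a4paper,reqno]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\d{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}

\begin{document}

\title{Cylinders' percolation: a short proof of decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the decoupling inequality of Alves and Teixeira for the Poisson cylinder model.
  It rests on two observations.
  First, a small rotation, applied along a chain of sets of lines, clears all the lines that could join two distant balls.
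  Second, these lines fit inside a Poisson process of product form, whose two ends share nothing but their number of points.
  The argument also strengthens the inequality: it is enough to sprinkle the radius of the cylinders, and for decreasing functions there is no error term.
\end{abstract}

\section{Introduction}

Take a Poisson process of lines in $\R^d$, $d \geq 3$, whose intensity is $u$ times the isometry invariant measure, and thicken each line into a cylinder of radius $\rho$.
The union $\C_u^\rho$ of these cylinders is the model introduced by Tykesson and Windisch in \cite{TW}, see Subsection~\ref{ss:model} for the definition.
Since one cylinder can visit two regions however far apart they are, covariances in this model decay only like the distance to the power $-(d-1)$.

For monotone functions one can do much better, at the price of a small change in the parameters, known as a sprinkling.
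The main theorem of Alves and Teixeira \cite{AT}, which we now recall, sprinkles both the intensity and the radius and obtains a stretched exponential error.

\begin{theorem}[Alves and Teixeira]
  \label{t:main}
  There is $c_0 = c_0(d) > 0$ with the following property.
  Let $u \geq 0$, $L > 0$, $\eps, \delta, \alpha \in (0,1)$, $\rho \in [1,4]$ and $|x_1 - x_2| \geq L^{2+\alpha}/\eps$.
  For $i = 1, 2$, let $f_i$ be a $[0,1]$-valued increasing function of the trace of the cylinder set on the ball $B(x_i, L)$.
  Then
  \begin{equation}
    \label{e:main}
    \IE\big[ f_1(\C_u^\rho) f_2(\C_u^\rho) \big]
    \leq \IE\big[ f_1(\C_u^{\rho+\eps}) \big] \, \IE\big[ f_2(\C_{u+\delta}^{\rho+\eps}) \big]
    + c_0^{-1} \exp\big\{ -c_0 \delta \eps^{d-1} L^{\alpha(d-1)} \big\}.
  \end{equation}
  For decreasing functions and $\delta \leq u$, the same bound holds with $\rho - \eps$ and $u - \delta$ in place of $\rho + \eps$ and $u + \delta$.
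  In both cases the balls may be replaced by the cubes $x_i + [-L, L]^d$, and $f_i$ may also depend monotonically on the number of cylinders that meet its ball or cube.
\end{theorem}

The purpose of this paper is to prove Theorem~\ref{t:main} in a simpler way.
We deduce it from Theorem~\ref{t:2box} below, which is stronger.

\begin{remark}
  Suppose that $L^\alpha$ exceeds a dimensional constant; otherwise \eqref{e:main} is trivial.
  Theorem~\ref{t:2box} then adds the following.
  \begin{enumerate}[\qquad a)]
  \item In \eqref{e:main} one can take any $\delta \geq 0$, and the factor $\delta$ in the exponent can be replaced by $u + \delta$.
    In particular the intensity need not be sprinkled at all.
  \item For decreasing functions, both the sprinkling of the intensity and the error term can be dropped.
  \end{enumerate}
  All the constants are uniform in $u$.
\end{remark}

\paragraph{Previous results on the model}

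The vacant set was shown in \cite{TW} not to percolate for large $u$, and to percolate for small $u$ when $d \geq 4$.
Percolation for small $u$ in $d = 3$ is due to Hil\'ario, Sidoravicius and Teixeira \cite{HST}, and the connectedness of the occupied set to Broman and Tykesson \cite{BT}.
Alves and Teixeira extended Theorem~\ref{t:main} to three unaligned boxes, and used this to prove that the vacant set has a transient component for small $u$.
We are not aware of any proof of Theorem~\ref{t:main} other than theirs.

Decoupling by sprinkling had been developed earlier for random interlacements, see \cite{Szn, PT}.
Its Gaussian counterparts, including some without an error term, are discussed in \cite{Mui}.

\paragraph{Overview of the proofs}

Place the second ball above the first.
The dependence is carried by the lines that meet both balls, and these are almost vertical.
We keep the basic insight of \cite{AT}: after the radius is increased by $\eps$, such a line can be tilted by an angle of order $\eps/L$ without harm in one ball, and the tilt moves it by a long way at the height of the other.

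In \cite{AT} this is implemented by two reversible operators that resample directions.
One conditions on the output of the first operator, bounds the conditional law of each line near the second ball through a Jacobian estimate, and dominates the resulting binomial process by a Poisson one, with a separate truncation of the number of lines.
We replace these steps by two direct constructions, neither of which involves a conditional law.

The first is deterministic.
Rotating some lines by a small angle, we move the whole process out of the set of almost vertical lines through a ball, without raising its intensity anywhere.
This is Hilbert's hotel; a similar shift along a path appears in the work of Peres and Sly on perturbed lattices \cite{PS}.
It already settles the case of decreasing functions.

For increasing functions, we embed the lines that meet both balls in a process of $M$ lines joining independent uniform points $X_j$ and $Y_j$ of two large horizontal discs.
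Up to a tilt, the first ball sees only the $X_j$ and the second only the $Y_j$.
If the second ball is given an independent number $M'$ of points, the two sides become independent, and we lose only the event $\{M > M'\}$.
The additional lines go into the room that was cleared by the rotation.

\paragraph{Open problems}

Our argument does not address the following questions.
\begin{enumerate}[\qquad a)]
\item Do increasing functions of three \emph{aligned} balls satisfy a similar inequality?
\item For balls of radius $R$, what survives of Theorem~\ref{t:2box} at distances much smaller than $R^2/\eps$?
\end{enumerate}

\paragraph{Organization of the paper}

Section~\ref{s:prelim} fixes the notation.
Section~\ref{s:2box} contains the whole proof of Theorem~\ref{t:main}.
In Section~\ref{s:3box} we show that the same constructions give the three-box inequality used in the application of \cite{AT}.

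\paragraph{A word about constants}

All constants are positive and depend on $d$ alone.
Those with an index keep their value, while $c$ may differ between occurrences.

\section{Preliminaries}
\label{s:prelim}

For $A \subset \R^d$, we write $B(A, r)$ for the set of points at Euclidean distance at most $r$ from $A$, and $B(x, r)$ if $A = \{x\}$.
The canonical basis is ${\bf e}_1, \dots, {\bf e}_d$.
A point is written $(x, t) \in \R^{d-1} \times \R$, and $t$ is called its height.

\subsection{The Poisson cylinder process}
\label{ss:model}

Let $\LL$ be the set of lines in $\R^d$, and $\LL_A$ the set of those that meet $A$.
The isometry invariant measure $\mu$ on $\LL$ is obtained by choosing a direction $w$ according to the surface measure $\sigma$ on a hemisphere, and then a base point according to Lebesgue measure on $w^\perp$.
Almost every line has the form
\[
  l(x, v) = \{ (x + tv, t) ;\ t \in \R \}, \qquad x, v \in \R^{d-1},
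\]
and we call $v$ its slope.
For $w = (v, 1)/\sqrt{1 + |v|^2}$ we have $\sigma(\d w) = (1 + |v|^2)^{-d/2} \, \d v$, and Lebesgue measure on $w^\perp$ corresponds to $(1 + |v|^2)^{-1/2} \, \d x$.
Therefore
\begin{equation}
  \label{e:mu}
  \mu(\d l) = \varphi(v) \, \d x \, \d v, \qquad \text{where } \varphi(v) = (1 + |v|^2)^{-(d+1)/2} \leq 1.
\end{equation}
Another normalization of $\mu$ would multiply all intensities by a dimensional constant, which only affects the constants in our theorems.

A \emph{configuration} is a counting measure $\omega$ on $\LL$ with finitely many lines meeting each compact set.
We put $\C^\rho(\omega) = \bigcup_{l \in \omega} B(l, \rho)$.
Throughout, $\omega_u$ is a Poisson process of intensity $u\mu$, and $\C_u^\rho = \C^\rho(\omega_u)$.

Following \cite{AT}, for a compact set $A$ we record both the trace of the cylinders on $A$ and the number of cylinders that meet it:
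\[
  \M_A^\rho(\omega) = \big( \C^\rho(\omega) \cap A, \ \omega(\LL_{B(A, \rho)}) \big).
\]
Such pairs are ordered by $(K, m) \preceq (K', m')$ if $K \subset K'$ and $m \leq m'$.
An \emph{increasing function of $A$} is a measurable function $f$ of these pairs, with values in $[0,1]$, that preserves the order.
A \emph{decreasing} one reverses it.
In either case we abbreviate
\[
  f^\rho(\omega) = f\big( \M_A^\rho(\omega) \big).
\]

We use only the elementary properties of Poisson processes, see \cite[Chapters 3 and 5]{LP}.
Restrictions to disjoint sets are independent.
Images, independent thinnings and independent sums are again Poisson, with the corresponding intensities.
A Poisson number, of mean $\lambda$, of independent points with law $\pi$ forms a Poisson process of intensity $\lambda \pi$.
In particular, a Poisson process $\xi$ can be completed to one of any larger intensity, so that
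\begin{equation}
  \label{e:monotone}
  \text{for increasing $f$, \ $\IE[f^\rho(\xi)]$ is nondecreasing in the intensity measure of $\xi$.}
\end{equation}

\subsection{Shadows}

Fix $\eps > 0$ and a ball $B$.
A line $l'$ \emph{shadows} $l$ in $B$ if $l \cap B \subset B(l', \eps)$.
We write $\omega \lhd_B \omega'$ if the lines of $\omega$ that meet $B$ can be matched to distinct lines of $\omega'$ that shadow them in $B$.
This relation is reflexive, and it is additive: $\omega \lhd_B \omega'$ and $\xi \lhd_B \xi'$ imply $\omega + \xi \lhd_B \omega' + \xi'$.

\begin{lemma}
  \label{l:shadow}
  If $B(A, \rho) \subset B$ and $\omega \lhd_B \omega'$, then $\M_A^\rho(\omega) \preceq \M_A^{\rho+\eps}(\omega')$.
\end{lemma}

\begin{proof}
  A point of $A \cap B(l, \rho)$ is within distance $\rho$ of a point of $l \cap B$, hence within distance $\rho + \eps$ of the line matched to $l$.
  This compares the traces, and also the counts because the matching is injective.
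\end{proof}

\section{Decoupling inequalities}
\label{s:2box}

We prove the following form of Theorem~\ref{t:main}.

\begin{theorem}
  \label{t:2box}
  There are constants $c_1, c_2$ such that the following holds.
  Let $0 < \eps \leq R$ and $\rho > 0$, and let $B_i = B(x_i, R)$, $i = 1, 2$, be balls with
  \begin{equation}
    \label{e:far}
    D := |x_1 - x_2| \geq c_1 R^2/\eps.
  \end{equation}
  Let $A_i$ be compact sets with $B(A_i, \rho) \subset B_i$.
  If $f_i$ is an increasing function of $A_i$ and $u' \geq u \geq 0$, then
  \begin{equation}
    \label{e:inc}
    \IE\big[ f_1^\rho(\omega_u) f_2^\rho(\omega_u) \big]
    \leq \IE\big[ f_1^{\rho+\eps}(\omega_u) \big] \, \IE\big[ f_2^{\rho+\eps}(\omega_{u'}) \big]
    + \exp\big\{ -c_2 u' (\eps^2 D/R^2)^{d-1} \big\}.
  \end{equation}
  If $g_i$ is a decreasing function of $A_i$ and $\rho > \eps$, then
  \begin{equation}
    \label{e:dec}
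    \IE\big[ g_1^\rho(\omega_u) g_2^\rho(\omega_u) \big]
    \leq \IE\big[ g_1^{\rho-\eps}(\omega_u) \big] \, \IE\big[ g_2^{\rho-\eps}(\omega_u) \big].
  \end{equation}
\end{theorem}

\begin{remark}
  Some error term is needed in \eqref{e:inc}.
  Take $u > 0$, and let $f_i$ indicate that at least $k$ cylinders meet the nonempty set $A_i$.
  For some $\lambda, \Lambda > 0$ not depending on $k$, the left hand side is at least $e^{-\lambda} \lambda^k/k!$, while the product on the right is at most $(\Lambda^k/k!)^2$.
  The latter is smaller for large $k$.
\end{remark}

\paragraph{Roadmap}
\begin{itemize}
\item[(i)] We attach to each ball a window $W_i$ of almost vertical lines, containing all lines that meet both balls.
\item[(ii)] We move the process out of $W_i$ (Lemma~\ref{l:hotel}).
\item[(iii)] We shadow the lines that meet both balls by two independent processes, one in each window (Proposition~\ref{p:split}).
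\end{itemize}

By isometry invariance we may take $x_1 = 0$ and $x_2 = D{\bf e}_d$.
Set
\[
  \eta = \frac{\eps}{12R} \leq \frac{1}{12}, \qquad
  W_i = \big\{ x_i + l(x, v) ;\ |x| \leq 2R, \ |v| \leq \eta \big\}.
\]
We require $c_1 \geq 48$.
A line that meets both balls has slope of norm at most $2R/(D - 2R) \leq 4R/D \leq \eta$.
So at the height of $x_i$ it is within distance $R + \eta R \leq 2R$ of $x_i$, which shows that
\begin{equation}
  \label{e:window}
  \LL_{B_1} \cap \LL_{B_2} \subset W_1 \cap W_2.
\end{equation}

We turn to step (ii).

\begin{lemma}
  \label{l:hotel}
  For $i = 1, 2$ there is a measurable map $\Psi_i : \LL_{B_i} \to \LL$ such that $\Psi_i(l)$ shadows $l$ in $B_i$ for every $l$, and the image of $\mu|_{\LL_{B_i}}$ under $\Psi_i$ is at most $\mu|_{\LL \setminus W_i}$.
\end{lemma}

\begin{proof}
  By translation invariance we take $i = 1$, and we drop the index.
  Let $N = \lceil 8R/\eps \rceil \leq 9R/\eps$ and $\theta = \pi/(2N)$, so that $2\eta < \theta < \eps/(5R)$.
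  Let $T$ be the rotation by the angle $\theta$, parallel to the $({\bf e}_1, {\bf e}_d)$-plane, about the point $4R{\bf e}_d$.
  It preserves $\mu$ and has three further properties.
  \begin{itemize}
  \item \emph{$Tl$ shadows $l$ in $B$.}
    Indeed, $T$ moves each point of $B$ by at most $5R\theta < \eps$.
  \item \emph{The sets $W, TW, \dots, T^N W$ are disjoint.}
    The lines of $T^j W$ make an angle at most $\eta$ with the line $T^j(\R{\bf e}_d)$.
    Any two of these $N + 1$ lines make an angle in $[\theta, \pi/2]$, and $\theta > 2\eta$.
  \item \emph{No line of $T^N W$ meets $B$.}
    As $T^N$ is a quarter turn, the ball $T^{-N} B$ is centered at $4R({\bf e}_d \pm {\bf e}_1)$.
    Its points $(x, t)$ satisfy $|t| \leq 5R$ and $|x| \geq 3R$.
    At such heights, the points of a line of $W$ satisfy $|x| \leq 2R + 5R\eta < 3R$.
  \end{itemize}
  Define $\Psi$ on $\LL \setminus T^N W$ by $\Psi(l) = Tl$ if $l \in W \cup TW \cup \dots \cup T^{N-1} W$, and $\Psi(l) = l$ otherwise.
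  By the second property, $\Psi$ is a measure preserving bijection from $\LL \setminus T^N W$ onto $\LL \setminus W$.
  By the third, its domain contains $\LL_B$, and by the first, $\Psi(l)$ shadows $l$ in $B$.
\end{proof}

Step (iii) is the content of the next statement.

\begin{proposition}
  \label{p:split}
  For $u' \geq u \geq 0$, one can construct three Poisson processes $\xi_{12}$, $\zeta_1$, $\zeta_2$ on a common space so that
  \begin{itemize}
  \item[(a)] $\xi_{12}$ has intensity $u\mu|_{\LL_{B_1} \cap \LL_{B_2}}$;
  \item[(b)] $\zeta_1$ and $\zeta_2$ are independent of each other, with intensities at most $u\mu|_{W_1}$ and $u'\mu|_{W_2}$;
  \item[(c)] the event $G = \{ \xi_{12} \lhd_{B_1} \zeta_1 \text{ and } \xi_{12} \lhd_{B_2} \zeta_2 \}$ satisfies $\IP[G^c] \leq \exp\{ -c_2 u' (\eps^2 D/R^2)^{d-1} \}$.
  \end{itemize}
\end{proposition}

Before proving it, we show how the theorem follows.

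\begin{proof}[Proof of Theorem~\ref{t:2box}]
  For \eqref{e:inc}, let $\xi_1$ and $\xi_2$ be Poisson processes with intensity $u\mu$ restricted to $\LL_{B_1} \setminus \LL_{B_2}$ and to $\LL_{B_2} \setminus \LL_{B_1}$.
  Take them independent of each other and of the triple in Proposition~\ref{p:split}.
  The processes $\xi_1 + \xi_{12}$ and $\xi_2 + \xi_{12}$ have the joint law of the restrictions of $\omega_u$ to $\LL_{B_1}$ and $\LL_{B_2}$.
  Put
  \[
    \xi_i' = \Psi_i(\xi_i) + \zeta_i, \qquad i = 1, 2.
  \]
  These two Poisson processes are independent.
  Since $\Psi_i(\xi_i)$ lives outside $W_i$ and $\zeta_i$ inside it, Lemma~\ref{l:hotel} and (b) bound their intensities by $u\mu$ and $u'\mu$.
  On $G$ we have $\xi_i + \xi_{12} \lhd_{B_i} \xi_i'$, so Lemma~\ref{l:shadow} gives
  \[
    f_1^\rho(\xi_1 + \xi_{12}) \, f_2^\rho(\xi_2 + \xi_{12})
    \leq f_1^{\rho+\eps}(\xi_1') \, f_2^{\rho+\eps}(\xi_2') + {\bf 1}_{G^c}.
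  \]
  Taking expectations and using \eqref{e:monotone} and (c), we obtain \eqref{e:inc}.

  For \eqref{e:dec}, let $\hat\omega_i$ be the restriction of $\omega_u$ to $\LL \setminus W_i$.
  The variable $g_i^\rho(\hat\omega_i)$ depends only on the lines in $\LL_{B_i} \setminus W_i$, and these two sets are disjoint by \eqref{e:window}.
  Removing lines can only increase $g_i^\rho$, so
  \[
    \IE\big[ g_1^\rho(\omega_u) g_2^\rho(\omega_u) \big]
    \leq \IE\big[ g_1^\rho(\hat\omega_1) \big] \, \IE\big[ g_2^\rho(\hat\omega_2) \big].
  \]
  By Lemma~\ref{l:hotel}, the process $\tilde\omega_i = \Psi_i(\omega_u|_{\LL_{B_i}})$ has intensity at most that of $\hat\omega_i$, and $\omega_u \lhd_{B_i} \tilde\omega_i$.
  Hence \eqref{e:monotone} and Lemma~\ref{l:shadow} yield
  $\IE[g_i^\rho(\hat\omega_i)] \leq \IE[g_i^\rho(\tilde\omega_i)] \leq \IE[g_i^{\rho-\eps}(\omega_u)]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:split}]
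  Let $a = \int_{|v| \leq \eta} \varphi(v) \, \d v$, so that $a \geq c\eta^{d-1}$.
  Let $U \subset \R^{d-1}$ be the ball centered at the origin with volume $|U| = a D^{d-1}/4$.
  Its radius is at least $c\eps D/R$, which by \eqref{e:far} exceeds $2R$ once $c_1$ is chosen large enough.
  Put
  \[
    \kappa = \frac{|U|^2}{D^{d-1}} = \frac{a^2 D^{d-1}}{16} \geq c_2 \Big( \frac{\eps^2 D}{R^2} \Big)^{d-1},
    \qquad \text{and note that} \qquad \frac{\kappa}{a|U|} = \frac14.
  \]
  Take the following variables, all independent:
  \begin{itemize}
  \item Poisson variables $M$ and $M'$ with means $u\kappa$ and $4u'\kappa$;
  \item points $X_j$ and $Y_j$, $j \geq 1$, uniform in $U$;
  \item slopes $V_j$ and $V_j'$, $j \geq 1$, with density $a^{-1} \varphi(v) {\bf 1}\{|v| \leq \eta\}$.
  \end{itemize}

  (a) Describe a line by its points $(x, 0)$ and $(y, D)$, so that its slope is $v = (y - x)/D$.
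  In these coordinates \eqref{e:mu} reads $\mu(\d l) = D^{-(d-1)} \varphi(v) \, \d x \, \d y$.
  Let $l_j$ be the line through $(X_j, 0)$ and $(Y_j, D)$.
  The lines $l_1, \dots, l_M$ form a Poisson process of intensity $u D^{-(d-1)} \, \d x \, \d y$ on $U \times U$, and this set contains $\LL_{B_1} \cap \LL_{B_2}$ by \eqref{e:window}.
  Discard the lines that miss $B_1$ or $B_2$, and keep each remaining line independently with probability $\varphi(v)$, where $v$ is its slope.
  The result is $\xi_{12}$.

  (b) Define
  \[
    \zeta_1 = \sum_{j \leq M, \ |X_j| \leq 2R} \delta_{l(X_j, V_j)},
    \qquad
    \zeta_2 = \sum_{j \leq M', \ |Y_j| \leq 2R} \delta_{x_2 + l(Y_j, V_j')}.
  \]
  The first is a function of $(M, X, V)$ and the second of $(M', Y, V')$, so they are independent.
  Since $\kappa/(a|U|) = 1/4$, their intensities are $\frac{u}{4} \mu|_{W_1}$ and $u' \mu|_{W_2}$.

  (c) Suppose that $M \leq M'$ and that $l_j$ was kept.
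  By \eqref{e:window}, its slope has norm at most $\eta$ and $|X_j|, |Y_j| \leq 2R$.
  So the index $j$ appears in both sums above.
  The lines $l_j$ and $l(X_j, V_j)$ cross at height $0$, and are therefore within distance $2\eta R < \eps$ at every height in $[-R, R]$.
  Thus $l(X_j, V_j)$ shadows $l_j$ in $B_1$.
  In the same way $x_2 + l(Y_j, V_j')$ shadows $l_j$ in $B_2$.
  We conclude that
  \[
    \IP[G^c] \leq \IP[M > M'] \leq \IE\big[ 2^{M - M'} \big] = e^{u\kappa - 2u'\kappa} \leq e^{-u'\kappa}. \qedhere
  \]
\end{proof}

It remains to translate the parameters.

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Let $A_i$ be the ball or the cube in the statement, and let $R = \sqrt{d}\,L + 4$.
  Then $B(A_i, \rho) \subset B(x_i, R)$ and $\eps \leq R$.
  Put $c_3 = c_1 (\sqrt{d} + 4)^2$.

  If $L^\alpha \geq c_3$, then $L \geq 1$ and $R \leq (\sqrt{d} + 4) L$.
  Hence \eqref{e:far} holds and $\eps^2 D/R^2 \geq c\eps L^\alpha$.
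  Now \eqref{e:main} follows from \eqref{e:inc} with $u' = u + \delta \geq \delta$, provided $c_0$ is small.
  The decreasing version follows from \eqref{e:dec} and \eqref{e:monotone}.
  This case does not use the assumption $\delta < 1$.

  If $L^\alpha < c_3$, the error term in \eqref{e:main} is at least $c_0^{-1} \exp\{-c_0 c_3^{d-1}\}$.
  This exceeds $1$ for small $c_0$, and both inequalities are trivial.
\end{proof}

\section{3-Box decoupling}
\label{s:3box}

The renormalization in \cite{AT} requires an inequality for increasing functions of three boxes.
No new construction is needed to obtain it.

\begin{theorem}
  \label{t:3box}
  Let $0 < \eps \leq R$, $\rho > 0$ and $D \geq c_1 R^2/\eps$.
  Let $B_i = B(x_i, R)$, $i = 1, 2, 3$, be balls whose centers are at mutual distances at least $D$, and suppose that no line meets all three.
  If $f_i$ is an increasing function of a compact set $A_i$ with $B(A_i, \rho + \eps) \subset B_i$, then for every $u \geq 0$,
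  \[
    \IE\Big[ \prod_{i=1}^3 f_i^\rho(\omega_u) \Big]
    \leq \prod_{i=1}^3 \IE\big[ f_i^{\rho+2\eps}(\omega_u) \big]
    + 3 \exp\big\{ -c_2 u (\eps^2 D/R^2)^{d-1} \big\}.
  \]
\end{theorem}

\begin{proof}
  The relevant lines of $\omega_u$ split into six independent processes: $\xi_i$, made of the lines that meet only $B_i$, and $\xi_{ij} = \xi_{ji}$, made of those that meet $B_i$ and $B_j$.
  Realize the three $\xi_{ij}$ by independent applications of Proposition~\ref{p:split} with $u' = u$, independently of the $\xi_i$.
  For the pair $B_i, B_j$, denote by $\zeta_{ij}$ the process and by $\Psi_{ij}$ the map that are attached to $B_i$.
  The nine processes $\xi_i$, $\zeta_{ij}$ are independent.

  For each $i$, let $j < k$ be the other two indices, and put
  \[
    \xi_i' = \Psi_{ij}(\xi_i) + \zeta_{ij}, \qquad
    \xi_i'' = \Psi_{ik}\big( \xi_i'|_{\LL_{B_i}} \big) + \zeta_{ik}.
  \]
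  As in the proof of \eqref{e:inc}, first $\xi_i'$ and then $\xi_i''$ is Poisson with intensity at most $u\mu$.
  Moreover $\xi_1'', \xi_2'', \xi_3''$ are independent.
  When the event $G$ occurs for all three pairs,
  \[
    \xi_i + \xi_{ij} + \xi_{ik} \ \lhd_{B_i} \ \xi_i' + \zeta_{ik} \ \lhd_{B_i} \ \xi_i''.
  \]
  Two applications of Lemma~\ref{l:shadow} then give $f_i^\rho(\xi_i + \xi_{ij} + \xi_{ik}) \leq f_i^{\rho+2\eps}(\xi_i'')$.
  Multiply over $i$, take expectations and use \eqref{e:monotone}.
\end{proof}

\begin{remark}
  In \cite[Section 4]{AT} the sets are cubes of radius $L$, with $\rho \leq 4$ and $D = L^{2+\alpha}/\eps$, and the angle at $x_1$ of the triangle $x_1 x_2 x_3$ lies in $[30\sqrt{d}\,\eps/L, \pi/2]$.
  Take $R = \sqrt{d}\,L + 5$ and suppose that $L^\alpha$ is large.
  A line meeting $B_1$ and $B_j$ makes an angle at most $4R/D$ with $x_j - x_1$, and $8R/D < 30\sqrt{d}\,\eps/L$.
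  So no line meets all three balls.
  Their inequality for increasing functions follows by raising the intensity from $u$ to $u + \delta$ and applying Theorem~\ref{t:3box} with $\eps/2$ in place of $\eps$.
\end{remark}

\end{document}
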